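\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\let\geq\geqslant
\let\leq\leqslant
\let\si\sigma
\newcommand{\F}{{\mathbb F}}

\begin{document}

\title[The $\F_p$-Selberg integral as a one-term sum]
{The $\F_p$-Selberg integral as a one-term sum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short self-contained proof of the $\F_p$-Selberg integral formula of
Rim\'anyi and Varchenko, including its Aomoto-type extension. Up to an explicit
factor, the integral equals a sum over $\F_p^n$ with at most one nonzero term.
\end{abstract}

\maketitle

{\leftskip3pc \rightskip\leftskip \parindent0pt \Small
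{\it Key words\/}: Selberg integral, Aomoto integral, $\F_p$-integral, power sums,
polynomial method

\medskip
{\it 2020 Mathematics Subject Classification\/}: 33C60 (11T06, 05A19)
\par}

{\small\tableofcontents\par}

\section{Introduction}

For nonnegative integers $a,b,c$ consider the polynomial
\begin{equation}
\label{Phi}
\Phi(x)=\prod_{1\leq i<j\leq n}(x_i-x_j)^{2c}\,\prod_{i=1}^n x_i^a(1-x_i)^b .
\end{equation}
Selberg's formula of 1944 evaluates its integral over the unit cube:
\begin{equation}
\label{classical}
\int_{[0,1]^n}\Phi(x)\,dx_1\dots dx_n
=\prod_{j=1}^n\frac{(jc)!}{c!}\,
\frac{(a+(j-1)c)!\,(b+(j-1)c)!}{(a+b+(n+j-2)c+1)!}\,,
\end{equation}
see \cite{Se}. Aomoto \cite{Ao} evaluated the integral of $x_1\cdots x_k\,\Phi(x)$.
For the history of these formulas see \cite{AAR,FW}.

Rim\'anyi and Varchenko \cite{RV1} found analogs of both formulas in characteristic
$p$, in which integration is replaced by extraction of the coefficient of
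$x_1^{p-1}\cdots x_n^{p-1}$, see Theorem \ref{thm main} below. Such coefficients
appear in the polynomial solutions of the KZ equations modulo $p$ constructed in
\cite{SV}. Further $\F_p$-Selberg integrals are evaluated in \cite{RV2,V}.

Each of the three proofs in \cite{RV1} starts from a multidimensional evaluation in
characteristic zero. The first combines Dyson's constant term identity with Aomoto's
recursion and a symmetry derived from Lucas' Theorem. The second uses Morris' constant
term identity \cite{Mo}, which is equivalent to \eqref{classical}. The third, given as
a sketch, uses \eqref{classical} itself. Elementary proofs of Morris' identity and of
its Aomoto-type extension are known. The proof in \cite{GLXZ} locates the roots of a
polynomial and treats multiple roots by means of a rationality theorem. The proof in
\cite{KNPV} rests on a version of the Combinatorial Nullstellensatz for multisets,
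obtained by Hermite interpolation.

In this paper we prove both formulas of \cite[Theorem 4.1]{RV1} by one argument inside
$\F_p$. Its only input is the value of $\sum_{z\in\F_p}z^d$ for $d\leq p-1$. No
constant term identity, recursion, or interpolation formula is used. We replace $1-x_i$
in \eqref{Phi} by $t-x_i$, replace all powers by shifted factorials, and sum over
$x\in\F_p^n$. The result is a polynomial in $t$, whose top coefficient is the
$\F_p$-Selberg integral up to sign. All summands have an explicit common divisor, and by
a degree count the sum is a constant multiple of that divisor. We find the constant at
$t=(n-1)c$, where at most one summand is nonzero.

The closest earlier works are \cite{KP} and \cite{KNPV}. The idea of changing the lower
order terms of a polynomial so that it vanishes at all points of a grid but one is due
to Karasev and Petrov. They proved Dyson's identity in this way \cite[Section 3]{KP},
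and used summation over $\F_p^n$ for a related problem \cite[Section 2]{KP}. Our
deformation of the factors $(x_i-x_j)^{2c}$ and $(1-x_i)^b$, with its additional
variable, is essentially the one applied to Morris' identity by K\'arolyi, Nagy, Petrov,
and Volkov \cite[Section 5]{KNPV}, and Lemma \ref{lem gaps} is an ordering argument of
the kind used in these two papers. Termwise divisibility followed by a degree count goes
back to Selberg \cite{Se}, who applied it to a different sum. Our contribution is Lemma
\ref{lem factor}, which takes the place of Hermite interpolation, together with the
observation that the plain sum over $\F_p^n$ then gives the theorem directly, in its
whole range of parameters.

\smallskip
Section \ref{sec 2} contains notation and a standard lemma on power sums. In Section
\ref{sec 3} we state the theorem, prove it, and work out an example.

\section{Preliminary remarks}
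\label{sec 2}

\subsection{Shifted factorials}

For an integer $r\geq0$ denote
\[
[z]_r=(z+1)(z+2)\cdots(z+r),\qquad [z]_0=1.
\]
This is a monic polynomial in $z$ of degree $r$, vanishing at $z=-1,\dots,-r$. If $z$
is a nonnegative integer, then $[z]_r=(z+r)!/z!$.

\subsection{$\F_p$-Integrals and power sums}

Let $p$ be an odd prime and $x=(x_1,\dots,x_n)$. Following \cite{RV1}, we write
$\int_{[1,\dots,1]_p}P(x)\,dx$ for the coefficient of $x_1^{p-1}\cdots x_n^{p-1}$ in a
polynomial $P\in\F_p[x]$ and call it the {\it $\F_p$-integral} of $P$.

\begin{lem}
\label{lem sum}
Let $m\geq0$ and let $P\in\F_p[x,t]$ have total degree at most $n(p-1)+m$. Then the
polynomial $\sum_{x\in\F_p^n}P(x,t)$ has degree at most $m$, and its coefficient of
$t^m$ equals $(-1)^n$ times the coefficient of $x_1^{p-1}\cdots x_n^{p-1}t^m$ in $P$.
\end{lem}

\begin{proof}
The sum $\sum_{z\in\F_p}z^d$ equals $0$ for $0\leq d<p-1$ and equals $-1$ for $d=p-1$.
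Hence a monomial $x_1^{d_1}\cdots x_n^{d_n}t^e$ of $P$ contributes only if all
$d_i\geq p-1$. In that case $e\leq m$, and $e=m$ forces all $d_i=p-1$.
\end{proof}

\section{$\F_p$-Selberg integral}
\label{sec 3}

\subsection{Integral formulas}

\begin{thm}[{\cite[Theorem 4.1]{RV1}}]
\label{thm main}
Let $n\geq1$ and let $a,b,c$ be nonnegative integers with
\begin{equation}
\label{ineq}
p-1\leq a+b+(n-1)c,\qquad a+b+(2n-2)c<2p-1 .
\end{equation}
Then in $\F_p$,
\begin{equation}
\label{Selberg}
\int_{[1,\dots,1]_p}\Phi(x)\,dx
=(-1)^n\prod_{j=1}^n\frac{(jc)!}{c!}\,
\frac{(a+(j-1)c)!\,(b+(j-1)c)!}{(a+b+(n+j-2)c+1-p)!}\,.
\end{equation}
If in addition $a+b+(2n-2)c<2p-2$, then for $k=1,\dots,n-1$,
\begin{equation}
\label{Aomoto}
\int_{[1,\dots,1]_p}x_1\cdots x_k\,\Phi(x)\,dx
=\prod_{j=1}^k\frac{a+(n-j)c+1}{a+b+(2n-j-1)c+2}\,
\int_{[1,\dots,1]_p}\Phi(x)\,dx .
\end{equation}
\end{thm}

Here $(jc)!/c!$ is an integer, reduced modulo $p$. The proof occupies Sections
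\ref{sec def}--\ref{sec proof}.

\subsection{Discrete master polynomial}
\label{sec def}

We treat \eqref{Selberg} as the case $k=0$. Fix $k\in\{0,\dots,n-1\}$ and denote
$S=\int_{[1,\dots,1]_p}x_1\cdots x_k\,\Phi(x)\,dx$. For $j=1,\dots,n$ put
\[
a_j=\begin{cases}a+1,& j\leq k,\\ a,& j>k,\end{cases}
\qquad\qquad
m_j=a_j+b+(n-1)c+1-p .
\]
Both for $k=0$ and for $k>0$, the assumptions of the theorem give
\begin{equation}
\label{m}
0\leq m_j,\qquad m_j+(n-1)c<p .
\end{equation}
Define the {\it discrete master polynomial}
\begin{equation}
\label{F}
F(x,t)=\prod_{1\leq i<j\leq n}[x_i-x_j-c]_{2c}\
\prod_{i=1}^n\,[x_i]_{a_i}\,[t-x_i]_b\ \in\ \F_p[x,t].
\end{equation}
We represent the points of $\F_p^n$ by vectors with integer coordinates in
$\{0,\dots,p-1\}$. By \eqref{m}, one such vector is
\[
\xi=((n-1)c,\,\dots,\,2c,\,c,\,0).
\]

\subsection{Auxiliary lemmas}

\begin{lem}
\label{lem gaps}
Let $x\in\{0,\dots,p-1\}^n$ be such that $F(x,t)\ne0$ in $\F_p[t]$. Let
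$y_1\leq\dots\leq y_n$ be the coordinates of $x$ in increasing order. Then
\begin{equation}
\label{bounds}
(j-1)c\ \leq\ y_j\ \leq\ p-1-a_j-(n-j)c,\qquad j=1,\dots,n.
\end{equation}
Moreover, if $y_n=(n-1)c$, then $x=\xi$.
\end{lem}

\begin{proof}
Since no factor in \eqref{F} vanishes, we have $x_i\leq p-1-a_i$ for all $i$, and for
$i<j$ we have $x_i-x_j\geq c$ or $x_j-x_i>c$. Write $y_j=x_{\si_j}$ for a permutation
$\si$, listing equal coordinates (possible only if $c=0$) in decreasing order of
indices. Then
\begin{equation}
\label{gap}
y_{j+1}-y_j\geq c,\qquad\text{with equality only if}\quad \si_j>\si_{j+1}.
\end{equation}
As $y_1\geq0$ and $y_n\leq p-1-a$, we obtain $(j-1)c\leq y_j\leq p-1-a-(n-j)c$.
If this upper bound is attained, then all the gaps from $y_j$ to $y_n$ equal $c$ and
$y_n=p-1-a$. Hence $n\geq\si_j>\dots>\si_n>k$, which forces $j>k$. So for $j\leq k$ the
upper bound improves by one, and \eqref{bounds} follows.

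If $y_n=(n-1)c$, then $y_1=0$ and all the gaps equal $c$. By \eqref{gap} we have
$\si_1>\dots>\si_n$, that is, $x=\xi$.
\end{proof}

\begin{lem}
\label{lem factor}
In $\F_p[t]$ we have
\begin{equation}
\label{factor}
\sum_{x\in\F_p^n}F(x,t)=(-1)^n\,S\,D(t),\qquad\text{where}\quad
D(t)=\prod_{j=1}^n\,[t-(j-1)c]_{m_j}.
\end{equation}
\end{lem}

\begin{proof}
The polynomial $D$ is monic of degree $m=m_1+\dots+m_n$. The polynomial $F$ has total
degree $n(p-1)+m$, and its top homogeneous part becomes $x_1\cdots x_k\,\Phi(x)$ at
$t=1$. By Lemma \ref{lem sum}, the sum in \eqref{factor} has degree at most $m$, and
its coefficient of $t^m$ is $(-1)^nS$. Thus it suffices to show that $D$ divides every
nonzero summand.

Such a summand is a constant multiple of $\prod_{j=1}^n[t-y_j]_b$, with $y_j$ as in
Lemma \ref{lem gaps}. We have
\[
[t-y_j]_b=\prod_{y_j-b\,\leq\, s\,<\,y_j}(t-s),\qquad
[t-(j-1)c]_{m_j}=\prod_{(j-1)c-m_j\,\leq\, s\,<\,(j-1)c}(t-s),
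\]
where $s$ runs over integers. Inequalities \eqref{bounds} say exactly that
$(j-1)c\leq y_j$ and $y_j-b\leq(j-1)c-m_j$. So for each $j$ the second product is a
part of the first.
\end{proof}

\subsection{Proof of Theorem \ref{thm main}}
\label{sec proof}

Let $t_0=(n-1)c$ and suppose that $F(x,t_0)\ne0$. By \eqref{bounds} and \eqref{ineq} we
have $t_0\leq y_n\leq p-1-a\leq t_0+b$. Since $[t_0-y_n]_b\ne0$, we conclude that
$y_n=t_0$, and $x=\xi$ by Lemma \ref{lem gaps}. Therefore at $t=t_0$ formula
\eqref{factor} reads
\begin{equation}
\label{one term}
F(\xi,t_0)=(-1)^n\,S\,D(t_0).
\end{equation}
For each $j$ we have a telescoping product of integers,
\[
\prod_{i=1}^{j-1}\,[\xi_i-\xi_j-c]_{2c}
=\prod_{d=1}^{j-1}\frac{((d+1)c)!}{((d-1)c)!}
=\frac{(jc)!}{c!}\,((j-1)c)!\,.
\]
Since $\xi_j=(n-j)c$ and $t_0-\xi_j=(j-1)c$, we obtain
\[
F(\xi,t_0)=\prod_{j=1}^n\frac{(jc)!}{c!}\,
\frac{(a_j+(n-j)c)!\,(b+(j-1)c)!}{((n-j)c)!}\,,
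\qquad
D(t_0)=\prod_{j=1}^n\frac{(m_j+(n-j)c)!}{((n-j)c)!}\,.
\]
By \eqref{m}, all factorials in $D(t_0)$ are nonzero in $\F_p$. Hence
\begin{equation}
\label{final}
S=(-1)^n\prod_{j=1}^n\frac{(jc)!}{c!}\,
\frac{(a_j+(n-j)c)!\,(b+(j-1)c)!}{(a_j+b+(2n-j-1)c+1-p)!}\,.
\end{equation}
For $k=0$ this is \eqref{Selberg}, after the change $j\mapsto n+1-j$ in the two
factorials containing $a_j=a$. Raising $a_j$ from $a$ to $a+1$ multiplies the right-hand
side of \eqref{final} by
\[
\frac{a+(n-j)c+1}{a+b+(2n-j-1)c+2-p}\,.
\]
Doing so for $j=1,\dots,k$ gives \eqref{Aomoto}.
\qed

\begin{rem}
The polynomial $D$ may have multiple roots. They need no separate treatment, because
the $j$-th factor of $D$ divides the $j$-th factor $[t-y_j]_b$ of each nonzero summand.
The cases in which the integral vanishes need none either, because we never assumed
that $F(\xi,t_0)\ne0$.
\end{rem}

\begin{example}
Let $p=11$, $n=2$, $(a,b,c)=(6,2,3)$, $k=0$. Then $m_1=m_2=1$ and $D(t)=(t+1)(t-2)$.
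The nonzero summands in \eqref{factor} come from the points $(3,0)$, $(4,1)$, $(4,0)$,
$(0,4)$. Their quotients by $D(t)$ are, respectively,
\[
6(t+2)(t-1),\qquad 6t(t-3),\qquad 6(t+2)(t-3),\qquad 4(t+2)(t-3).
\]
The sum of the quotients is $22t^2-22t-72=5$ in $\F_{11}[t]$. At $t_0=3$ only the first
quotient survives, and its value is $60=5$. Thus $S=5$, in agreement with the table in
\cite[Figure 1]{RV1}.
\end{example}

\end{document}
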